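\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\an}[1]{\langle #1\rangle}

\allowdisplaybreaks

\title[A telescoping proof of some $q$-supercongruences]{A telescoping proof
of some $q$-supercongruences of Guo and Schlosser}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of Guo and Schlosser's $q$-analogue of a
supercongruence of Long. The $q$-Pfaff--Saalsch\"utz sum and one telescoping
relation turn the truncated series into a sum in which every term is divisible
by $[n]$ and only the last term survives modulo $\Phi_n(q)^4$. Watson's
transformation, creative microscoping and limits at roots of unity are not
needed. The same argument yields the other three main theorems of Guo and
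Schlosser, as well as Wei's refinement modulo $[n]\Phi_n(q)^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In 1997, Van Hamme~\cite{Hamme} proposed thirteen congruences for truncated
series of Ramanujan type. A companion of these is the following theorem of
Long~\cite{Long}: for primes $p>3$,
\begin{equation}\label{eq:long}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}
\equiv p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4},
\end{equation}
where $(z)_k=z(z+1)\cdots(z+k-1)$. By a result of Kilbourn~\cite{Kilbourn},
the sum on the right agrees modulo $p^3$ with a Fourier coefficient of a
modular form of weight $4$.

Guo and Schlosser~\cite{GS} found a $q$-analogue of \eqref{eq:long} modulo
$p^3$, recalled below as Theorem~\ref{thm:first}. Their proof follows the
creative microscoping method of Guo and Zudilin~\cite{GuoZu} and has four
steps. After a parameter $a$ has been inserted, Watson's ${}_8\phi_7$
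transformation gives a congruence modulo $(1-aq^n)(a-q^n)$. A pairing of terms
gives a congruence modulo $\Phi_n(q)$. These two are merged by letting
$a\to1$. Finally, the other factors of $[n]$ are obtained by cutting the sum
into blocks and taking limits at roots of unity. Wei~\cite{Wei} later gained
another power of $\Phi_n(q)$ by using the same steps together with a further
parameter and the Chinese remainder theorem. We know of no proof that departs
from this pattern.

The purpose of this note is to replace these steps by a single exact formula,
\eqref{eq:exact}, from which the whole modulus can be read off term by term.

We treat $q$ as an indeterminate and write
\begin{equation*}
(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i),\qquad
(z_1,\dots,z_r;q)_k=\prod_{l=1}^r(z_l;q)_k,\qquad [n]=\frac{1-q^n}{1-q}.
\end{equation*}
The only result quoted in the proofs of the main theorems is the
$q$-Pfaff--Saalsch\"utz sum \cite[Appendix~(II.12)]{GR}:
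\begin{equation}\label{eq:saal}
\sum_{j=0}^k\frac{(q^{-k},A,B;q)_j}{(q,C,ABq^{1-k}/C;q)_j}\,q^j
=\frac{(C/A,C/B;q)_k}{(C,C/AB;q)_k}.
\end{equation}
For $B=0$ this is the $q$-Chu--Vandermonde sum, with right-hand side
$A^k(C/A;q)_k/(C;q)_k$.

Let $\Phi_e(q)$ be the $e$-th cyclotomic polynomial, and let $v_e(f)$ be its
exponent in a rational function $f\in\mathbb Q(q)$, with $v_e(0)=\infty$. For
an integer $s\ne0$, the number $v_e(1-q^s)$ is $1$ if $e\mid s$ and $0$
otherwise, and $[n]$ is the product of the $\Phi_e(q)$ over the divisors $e>1$
of $n$. If $P$ is a product of cyclotomic polynomials, then
$f\equiv g\pmod P$ means that $P$ divides the numerator of $f-g$ in lowest
terms; equivalently, $v_e(f-g)\geqslant v_e(P)$ whenever $\Phi_e(q)$ divides
$P$.

\section{The main results}\label{sec:main}
The four theorems in this section are Theorems 2.1--2.4 of \cite{GS}. Our
principal concern is the first, the $q$-analogue of Long's supercongruence.

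\begin{theorem}\label{thm:first}
For odd $n\geqslant1$, and for both $M=(n-1)/2$ and $M=n-1$,
\begin{equation}\label{eq:first}
\sum_{k=0}^{M}[4k+1]\frac{(q;q^2)_k^6}{(q^2;q^2)_k^6}q^k
\equiv[n]q^{(1-n)/2}\sum_{k=0}^{(n-1)/2}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}
\pmod{[n]\Phi_n(q)^2}.
\end{equation}
\end{theorem}

The second is a $q$-analogue of a relation between Van Hamme's
supercongruences (A.2) and (H.2).

\begin{theorem}\label{thm:second}
With $n$ and $M$ as in Theorem~\ref{thm:first}, we have, modulo
$[n]\Phi_n(q)^2$,
\begin{equation*}
\sum_{k=0}^{M}(-1)^k[4k+1]\frac{(q;q^2)_k^5}{(q^2;q^2)_k^5}q^{k^2+k}
\equiv[n]q^{(1-n)/2}\sum_{k=0}^{(n-1)/2}\frac{(q;q^2)_k^3}{(q^2;q^2)_k^3}q^{2k}.
\end{equation*}
\end{theorem}

The last two involve other bases. Theorem~\ref{thm:third} is connected with a
supercongruence of Long and Ramakrishna~\cite[Thm.~2]{LR}.

\begin{theorem}\label{thm:third}
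For $n\geqslant1$ not divisible by $3$,
\begin{equation*}
\sum_{k=0}^{n-1}[6k+1]\frac{(q;q^3)_k^6}{(q^3;q^3)_k^6}q^{3k}\equiv
\begin{cases}
0\pmod{[n]},&\text{if $n\equiv1\pmod3$,}\\[3pt]
0\pmod{[n]\Phi_n(q)},&\text{if $n\equiv2\pmod3$.}
\end{cases}
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:fourth}
For integers $d\geqslant3$ and $n\geqslant1$ with $n\equiv-1\pmod d$,
\begin{equation*}
\sum_{k=0}^{n-1}[2dk+1]\frac{(q;q^d)_k^4}{(q^d;q^d)_k^4}q^{(d-2)k}
\equiv0\pmod{\Phi_n(q)^2}.
\end{equation*}
\end{theorem}

Our tools have the following origins. The telescoping relation \eqref{eq:wz}
is, up to normalization, the one with which Guo and Wang~\cite{GW} treated the
sum of fourth powers $\sum_k[4k+1](q;q^2)_k^4/(q^2;q^2)_k^4$, following
Zudilin's use of the Wilf--Zeilberger method~\cite{Zudilin}. Its version in
base $q^d$, and the evaluation of the last term as in \eqref{eq:last}, appear
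in the work of Li and Wang~\cite{LW}, again for sums of fourth powers. We
prove both from scratch. Expanding a summand by means of \eqref{eq:saal} is a
classical device, and is the first step in the textbook derivation of Watson's
transformation \cite[Sec.~2.2]{GR}. The count of cyclotomic factors in
Lemma~\ref{lem:val} is standard; compare Ni and Pan~\cite{NP}.

What we add is the following observation. In \cite{GW,LW} the terms $F(k,j)$
of the telescoping relation serve to compute $\sum_kF(k,0)$. The relation,
however, controls $\sum_kF(k,j)$ for \emph{every} $j$, and by \eqref{eq:saal}
the summand on the left of \eqref{eq:first} is a linear combination of the
$F(k,j)$ whose coefficients are exactly the summands on the right.

Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:first} and
\ref{thm:second}, and Section~\ref{sec:proofs34} those of
Theorems~\ref{thm:third} and \ref{thm:fourth}. In Section~\ref{sec:concl} we
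recover Wei's refinement of \eqref{eq:first}.

\section{Proofs of Theorems \ref{thm:first} and \ref{thm:second}}
\label{sec:proofs}
For integers $r$ and $k\geqslant0$, put
\begin{equation*}
\an{r}_k=\frac{(q^r;q^2)_k}{(q^2;q^2)_k},\qquad a_k=\an{1}_k,\qquad
b_k=\an{3}_k=[2k+1]a_k=[2k+2]a_{k+1}.
\end{equation*}
Note that $\an{-2k}_j=0$ for $j>k$. From $1-q^{-s}=-q^{-s}(1-q^s)$ we also get
\begin{equation}\label{eq:rev}
\an{-2k}_k=(-1)^kq^{-k^2-k},\qquad \an{1-2k}_k=(-1)^kq^{-k^2}a_k.
\end{equation}

\begin{lemma}\label{lem:val}
If $e>1$ is odd and $\an{r}_k\ne0$, then $v_e(\an{r}_k)\in\{0,1\}$.
\end{lemma}

\begin{proof}
The list $2,4,\dots,2k$ contains $\lfloor k/e\rfloor$ multiples of $e$, and
the list $r,r+2,\dots,r+2k-2$ contains $\lfloor k/e\rfloor$ or
$\lfloor k/e\rfloor+1$ of them.
\end{proof}

For $j,k\geqslant0$, define
\begin{align*}
F(k,j)&=[4k+1]\,\frac{a_k^4}{a_j^3}\,\an{-2k}_j\an{2k+1}_j,\\
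G(k,j)&=q^{2j-2k}\,\frac{b_k^4}{b_j^3}\,\an{-2k}_j\an{2k+3}_j.
\end{align*}

\begin{lemma}\label{lem:tel}
For integers $0\leqslant j\leqslant M$,
\begin{equation}\label{eq:tel}
\sum_{k=0}^MF(k,j)=\sum_{i=j}^MG(M,i).
\end{equation}
\end{lemma}

\begin{proof}
Set $G(-1,i)=0$. Since $F(k,M+1)=0$ for $k\leqslant M$, it is enough to prove
\begin{equation}\label{eq:wz}
F(k,i)-F(k,i+1)=G(k,i)-G(k-1,i)
\end{equation}
and to sum this over $0\leqslant k\leqslant M$ and $j\leqslant i\leqslant M$.
Put $x=q^{2k}$ and $y=q^{2i}$. By the definitions of $F$ and $G$,
\begin{equation}\label{eq:four}
\begin{aligned}
F(k,i)&=H\cdot(1-qx^2)\,x(1-qy)^3,\\
F(k,i+1)&=H\cdot(1-qx^2)(x-y)(1-qxy)(1-q^2y),\\
G(k,i)&=H\cdot y(1-qx)^3(1-qxy),\\
G(k-1,i)&=H\cdot q^2y(1-x)^3(y-x),
\end{aligned}
\end{equation}
where the first line defines $H$. Thus \eqref{eq:wz} follows from the
polynomial identity
\begin{align*}
&(1-qx^2)\bigl(x(1-qy)^3-(x-y)(1-qxy)(1-q^2y)\bigr)\\
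&\qquad=y(1-qx)^3(1-qxy)-q^2y(1-x)^3(y-x).
\end{align*}
Here the terms in $y^3$ cancel, so both sides are quadratic in $y$. They are
equal because at $y=0$, $y=x$ and $y=1/(qx)$ both take the values $0$,
$x(1-qx^2)(1-qx)^3$ and $(1-qx^2)(x-1)^3/x^2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Both sides equal $1$ when $n=1$, so let $n=2m+1>1$. Denote the left-hand side
of \eqref{eq:first} by $S_M$, and put $T_i=\sum_{j=0}^ia_j^4q^{2j}$. The
right-hand side is then $[n]q^{-m}T_m$.

Take \eqref{eq:saal} in base $q^2$ with $(A,B,C)=(q^{2k+1},q,q^2)$. By
\eqref{eq:rev} it reads
\begin{equation*}
\sum_{j=0}^k\an{-2k}_j\an{2k+1}_j\,a_jq^{2j}=a_k^2q^k,
\end{equation*}
and hence
\begin{equation}\label{eq:expand}
[4k+1]a_k^6q^k=\sum_{j=0}^ka_j^4q^{2j}F(k,j).
\end{equation}
As $F(k,j)=0$ for $j>k$, summing over $k$ and applying Lemma~\ref{lem:tel}
gives the exact formula
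\begin{equation}\label{eq:exact}
S_M=\sum_{i=0}^MG(M,i)\,T_i.
\end{equation}

Let $e>1$ be a divisor of $n$. We have $b_m=[n]a_m$ and $b_{n-1}=[2n]a_n$, so
Lemma~\ref{lem:val} gives $v_e(b_M)=1$ for both values of $M$. By the same
lemma, $v_e(T_i)\geqslant0$ and
\begin{equation}\label{eq:key}
v_e\bigl(G(M,i)\bigr)\geqslant v_e(b_M^4/b_i^3)=4-3v_e(b_i)\geqslant1.
\end{equation}
Therefore both sides of \eqref{eq:first} are congruent to $0$ modulo $[n]$,
and it remains to compare them modulo $\Phi_n(q)^3$.

For $k<n$, the denominator $(q^2;q^2)_k$ is prime to $\Phi_n(q)$. Looking at
the numerators, we see that $v_n(a_k)=1$ for $m<k<n$ and that $v_n(b_i)=0$ for
$i<m$. So \eqref{eq:exact} and \eqref{eq:key} yield
\begin{equation}\label{eq:mod4}
S_{n-1}\equiv S_m\equiv G(m,m)\,T_m\pmod{\Phi_n(q)^4}.
\end{equation}
Finally, by \eqref{eq:rev},
\begin{align}
G(m,m)&=[n]a_m\an{-2m}_m\an{2+n}_m=[n]q^{-m}\an{2-n}_m\an{2+n}_m\notag\\
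&=[n]q^{-m}\prod_{i=1}^m
\left(1-q^{2i-n}\frac{(1-q^n)^2}{(1-q^{2i})^2}\right),\label{eq:last}
\end{align}
where we used $(1-q^{2i-n})(1-q^{2i+n})=(1-q^{2i})^2-q^{2i-n}(1-q^n)^2$.
Thus $G(m,m)\equiv[n]q^{-m}\pmod{\Phi_n(q)^3}$, and the theorem follows from
\eqref{eq:mod4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If we take $B=0$ instead of $B=q$, then \eqref{eq:saal} and \eqref{eq:rev}
give $\sum_{j=0}^k\an{-2k}_j\an{2k+1}_jq^{2j}=(-1)^kq^{k^2+k}a_k$. In place of
\eqref{eq:expand} we obtain
\begin{equation*}
(-1)^k[4k+1]a_k^5q^{k^2+k}=\sum_{j=0}^ka_j^3q^{2j}F(k,j).
\end{equation*}
The rest of the preceding proof applies unchanged, with
$T_i=\sum_{j=0}^ia_j^3q^{2j}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:third} and \ref{thm:fourth}}
\label{sec:proofs34}
We now fix $d\geqslant3$ and carry the notation over to base $q^d$:
\begin{gather*}
\an{r}_k=\frac{(q^r;q^d)_k}{(q^d;q^d)_k},\qquad a_k=\an{1}_k,\qquad
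b_k=\an{d+1}_k=[dk+1]a_k=[dk+d]a_{k+1},\\
\begin{aligned}
F(k,j)&=[2dk+1]q^{(d-2)k}\,\frac{a_k^4}{a_j^3}\,
\an{-dk}_j\an{dk+1}_j\an{2}_j,\\
G(k,j)&=q^{dj-2k}\,\frac{b_k^4}{b_j^3}\,\an{-dk}_j\an{dk+d+1}_j\an{2}_j.
\end{aligned}
\end{gather*}
Lemma~\ref{lem:val} holds, by the same count, for all $e>1$ prime to $d$. The
four formulas \eqref{eq:four} hold exactly as written, now with $x=q^{dk}$ and
$y=q^{di}$, so \eqref{eq:tel} remains true as well. Both theorems will follow
from the next lemma.

\begin{lemma}\label{lem:d}
Let $n>1$ be prime to $d$, and let $0\leqslant j<n$. Then
$\sum_{k=0}^{n-1}F(k,j)$ is congruent to $0$ modulo $[n]$. If
$n\equiv-1\pmod d$, it is congruent to $0$ modulo $[n]\Phi_n(q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tel}, it suffices to prove these assertions for each $G(n-1,i)$
with $0\leqslant i<n$. Since $b_{n-1}=[dn]a_n$, every divisor $e>1$ of $n$
satisfies
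\begin{equation}\label{eq:key-d}
v_e\bigl(G(n-1,i)\bigr)\geqslant4-3v_e(b_i)+v_e(\an{2}_i)\geqslant1.
\end{equation}
This is the first assertion. Now let $n\equiv-1\pmod d$; we need
$v_n(G(n-1,i))\geqslant2$. This is clear from \eqref{eq:key-d} if
$v_n(b_i)=0$. Otherwise $n\mid dl+1$ for some $1\leqslant l\leqslant i$. Then
$dl+1-n$ is a nonnegative multiple of $n$ that is congruent to $2$ modulo $d$,
so it equals $dl'+2$ with $0\leqslant l'<l$. Hence $\Phi_n(q)$ divides
$(q^2;q^d)_i$. It does not divide $(q^d;q^d)_i$, so $v_n(\an{2}_i)=1$, and
\eqref{eq:key-d} again gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The case $n=1$ is trivial. Let $d=3$, and take \eqref{eq:saal} in base $q^3$
with $(A,B,C)=(q^{3k+1},q^2,q^3)$:
\begin{equation*}
\sum_{j=0}^k\an{-3k}_j\an{3k+1}_j\an{2}_j\,q^{3j}
=a_k\frac{(q^{2-3k};q^3)_k}{(q^{-3k};q^3)_k}=a_k^2q^{2k}.
\end{equation*}
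Thus $[6k+1]a_k^6q^{3k}=\sum_{j=0}^ka_j^3q^{3j}F(k,j)$. Sum this over
$0\leqslant k<n$ and apply Lemma~\ref{lem:d}, noting that
$v_e(a_j)\geqslant0$ for all divisors $e>1$ of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Take $j=0$ in Lemma~\ref{lem:d}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
The proof of Theorem~\ref{thm:first} did not use the full strength of
\eqref{eq:mod4}. Keeping one more term of the product \eqref{eq:last} gives
the following $q$-analogue of \eqref{eq:long} modulo $p^4$, which is due to
Wei~\cite[Sec.~2]{Wei}.

\begin{corollary}\label{cor:wei}
With $n$ and $M$ as in Theorem~\ref{thm:first}, we have, modulo
$[n]\Phi_n(q)^3$,
\begin{align*}
&\sum_{k=0}^{M}[4k+1]\frac{(q;q^2)_k^6}{(q^2;q^2)_k^6}q^k\\
&\qquad\equiv[n]q^{(1-n)/2}\left(1+\frac{n^2-1}{24}(1-q^n)^2\right)
\sum_{k=0}^{(n-1)/2}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}.
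\end{align*}
\end{corollary}

\begin{proof}
We return to the notation of Section~\ref{sec:proofs}, with $n=2m+1>1$. Both
sides are congruent to $0$ modulo $[n]$, as before. By \eqref{eq:mod4} and
\eqref{eq:last},
\begin{equation*}
S_M\equiv[n]q^{-m}\bigl(1-(1-q^n)^2\sigma(q)\bigr)T_m\pmod{\Phi_n(q)^4},
\end{equation*}
where $\sigma(q)=\sum_{i=1}^mq^{2i-n}/(1-q^{2i})^2$. Let
$\zeta=\exp(2\pi\sqrt{-1}/n)$. The numbers $\pm2,\pm4,\dots,\pm2m$ represent
the nonzero residues modulo $n$, so the classical evaluation
$\sum_{l=1}^{n-1}\csc^2(\pi l/n)=(n^2-1)/3$ gives
\begin{equation*}
\sigma(\zeta)=-\frac14\sum_{i=1}^m\csc^2\frac{2\pi i}{n}=-\frac{n^2-1}{24}.
\end{equation*}
Hence $\sigma(q)\equiv-(n^2-1)/24\pmod{\Phi_n(q)}$, as required.
\end{proof}

The only property of the coefficients $a_j^4q^{2j}$ in \eqref{eq:expand} that
was needed to evaluate $S_m$ is that they have no poles at the zeros of $[n]$.
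Any sequence $\gamma_0,\dots,\gamma_m\in\mathbb Q(q)$ with this property
satisfies, in the notation of Section~\ref{sec:proofs},
\begin{equation*}
\sum_{k=0}^m\sum_{j=0}^k\gamma_jF(k,j)\equiv
G(m,m)\sum_{j=0}^m\gamma_j\pmod{[n]\Phi_n(q)^3}.
\end{equation*}
The choice $(\gamma_j)=(1,0,\dots,0)$ gives the sum of fourth powers studied
by Guo and Wang~\cite{GW}. This explains why the factor in front of the sum in
Corollary~\ref{cor:wei} is precisely the right-hand side of their
$q$-supercongruence.

\end{document}
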